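# Luzin subfamilies by counting and by random choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roitman and Soukup proved that MA$_{\omega_1}$ yields a Luzin subfamily in any uncountable almost disjoint family that is not anti-Luzin, and that the stick principle yields a counterexample. We give short proofs of both theorems. The first replaces "finitely many" by "at most $n$" in the definition of a Luzin family. The second chooses each member of the counterexample at random.

## 0. Introduction

Our subject is the problem of finding a Luzin family inside a given almost disjoint family. Throughout, $\mathcal A$ is an uncountable family of infinite subsets of a countable set $W$, any two of which have finite intersection. The terminology is that of [RS].

**Definition 0.1.** Call $\mathcal A$ *Luzin* if it can be listed as $\{a_\alpha:\alpha<\omega_1\}$ so that, for each $\alpha$ and each finite $w\subseteq W$, only finitely many $\beta<\alpha$ satisfy $a_\alpha\cap a_\beta\subseteq w$.

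**Definition 0.2.** Call $\mathcal A$ *near-Luzin* if the unions of any two uncountable subfamilies of $\mathcal A$ have infinite intersection. Call it *anti-Luzin* if none of its subfamilies of size $\omega_1$ is near-Luzin.

Luzin families are near-Luzin. The main result of Roitman and Soukup is that ZFC does not decide whether every near-Luzin family contains a Luzin one. Its two halves are Theorems 0.6 and 0.7 of [RS]:

**Theorem 0.3.** *If* MA$_{\omega_1}$ *holds and $\mathcal A$ is not anti-Luzin, then some uncountable subfamily of $\mathcal A$ is Luzin.*

**Theorem 0.4.** *If the stick principle holds, then some uncountable almost disjoint family has no uncountable subfamily that is Luzin or anti-Luzin.*

The *stick principle*, a consequence of CH, provides countably infinite sets $S_\xi\subseteq\omega_1$, for $\xi<\omega_1$, such that each uncountable $X\subseteq\omega_1$ includes one of them.

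The closest related work is by Abraham and Shelah [AS], who call near-Luzin families *inseparable*. They construct a counterexample from CH. Under MA + ¬CH they split any near-Luzin family of size $\omega_1$ into countably many pieces, on each of which the maps $\beta\mapsto|a_\alpha\cap a_\beta|$, $\beta<\alpha$, are finite-to-one. Our proof of Theorem 0.3 gives this decomposition too, with an explicit bound.

In both [RS] and [AS], the Luzin property comes from a special ordering, in which a condition restricts the sets that may later be inserted below its members. We use instead a property of finite character, and order finite colourings by inclusion. This follows the pattern of the specialization of Aronszajn trees [BMR]; see [TV] for the general method. The chain condition still rests on the idea, common to [RS] and [AS], of making all intersections between two blocks of a $\Delta$-system large. Those papers prove a thinning lemma and iterate it over the coordinates. Here we maximize one finite sum. (A maximal intersection of two sets is already used within the thinning lemma of [AS].)

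For Theorem 0.4 we keep the framework of [RS]: graphs of functions, fat sets, and a recursion along the stick sequence. The hard part there is the recursion step. It uses accumulation points in $(\omega+1)^\omega$, auxiliary notions of free and tight functions, and an inner induction that interleaves three kinds of requirement. We replace all of this by one probability estimate, combining the familiar reason that random reals give eventually different functions with Fatou's lemma for sets.

Sections 1 and 2 contain the two proofs. Section 3 shows that the random construction also gives the stronger Theorem 3.2 of [RS], without elementary submodels.

**Conventions.** Functions are identified with their graphs, and "countable" includes finite. Numbered properties run in a single sequence through the paper. We use without proof only the $\Delta$-system lemma and the existence of a product of countably many finite probability spaces.

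## 1. Proof of Theorem 0.3

Since $\mathcal A$ is not anti-Luzin, it has a near-Luzin subfamily $\{a_\alpha:\alpha<\omega_1\}$, listed without repetitions. Call $X\subseteq\omega_1$ *good* if

**(1)** for all $\alpha\in X$ and $n<\omega$, at most $n$ ordinals $\beta\in X\cap\alpha$ satisfy $|a_\alpha\cap a_\beta|<n$.

This is the bound that Luzin's classical diagonal construction produces. An uncountable good set, listed increasingly, indexes a Luzin family: given $w$, take $n=|w|+1$. Also, a set is good if and only if all its finite subsets are good.

Let $\mathbb P$ consist of the finite partial functions from $\omega_1$ to $\omega$ whose fibres are good, ordered by reverse inclusion.

**Lemma 1.1.** *Every antichain of $\mathbb P$ is countable.*

*Proof.* By the $\Delta$-system lemma and counting, any uncountable subset of $\mathbb P$ includes a set $\{p_s:s\in E\}$ of the following form. The index set $E$ is an uncountable family of pairwise disjoint subsets of $\omega_1$, all of the same finite size $l\geq1$ and all lying above a finite set $r$. The domain of $p_s$ is $r\cup s$, and the $p_s$ agree on $r$. Let $s(i)$ denote the $i$th element of $s$, and put $k=|r|+2l$.

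For each $l$-tuple $v$ of finite subsets of $W$, let
$$E(v)=\{s\in E: v_i\subseteq a_{s(i)}\text{ for all }i<l\}.$$
There are countably many such tuples. After deleting from $E$ the members of all the countable sets $E(v)$, we may therefore assume that every nonempty $E(v)$ is uncountable.

Among the pairs $v,w$ with $E(v)$ and $E(w)$ nonempty, choose one that maximizes the bounded integer
$$\sum_{i,j<l}\min\bigl(k,\,|v_i\cap w_j|\bigr).$$
Then $|v_i\cap w_j|\geq k$ for all $i,j<l$. Indeed, the near-Luzin property, applied to $\{a_{s(i)}:s\in E(v)\}$ and $\{a_{t(j)}:t\in E(w)\}$, gives $s\in E(v)$, $t\in E(w)$ and a point of $a_{s(i)}\cap a_{t(j)}$ outside $v_i\cap w_j$. Adding this point to $v_i$ and to $w_j$ keeps $s\in E(v)$ and $t\in E(w)$. If $|v_i\cap w_j|$ were less than $k$, this would increase the sum.

Now take distinct $s\in E(v)$ and $t\in E(w)$. We have $|a_\alpha\cap a_\beta|\geq k$ for all $\alpha\in s$ and $\beta\in t$. We check (1) for a fibre $X$ of the function $p_s\cup p_t$. As $|X|\leq k$, only $n<k$ matters, and by symmetry we may take $\alpha\in r\cup s$. No $\beta\in t$ is counted in (1): if $\alpha\in r$ then $\beta>\alpha$, and if $\alpha\in s$ then $|a_\alpha\cap a_\beta|>n$. So the count is the same as for $p_s$, and is at most $n$. Hence $p_s\cup p_t$ is a common extension of $p_s$ and $p_t$. ∎

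For each $\alpha<\omega_1$ the conditions defined at $\alpha$ are dense, since a new point can be given an unused value. By MA$_{\omega_1}$, some filter meets all these dense sets. Its union is a function $c:\omega_1\to\omega$. Every finite part of $c$ lies in a condition, so the fibres of $c$ are good. One of them is uncountable, and this proves Theorem 0.3. ∎

**Remark 1.2.** The fibres of $c$ form the decomposition of Abraham and Shelah described in the introduction.

## 2. Proof of Theorem 0.4

We take $W=\omega\times\omega$ and build a family of functions. The $n$th *column* of a set $C\subseteq W$ is $\{i:(n,i)\in C\}$.

**Definition 2.1** ([RS]). Call $C\subseteq W$ *fat* if, for each $k$, infinitely many columns of $C$ have at least $k$ elements.

The union of an infinite almost disjoint subset of $\omega^\omega$ is fat, because any $k$ of its functions take $k$ different values at every sufficiently large $n$.

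**Lemma 2.2.** *Let $\mathcal F$ be a countable family of fat sets, and let $\mathcal G$ be a countable set of sequences $\langle g_i:i<\omega\rangle$ of elements of $\omega^\omega$, repetitions allowed. Then some $f\in\omega^\omega$ satisfies:*

**(2)** *$f\cap C$ is infinite for every $C\in\mathcal F$;*

**(3)** *for every sequence $\langle g_i:i<\omega\rangle$ in $\mathcal G$ there is an $m$ such that $f\cap g_i\subseteq f{\restriction}m$ for infinitely many $i$.*

*Proof.* We may assume $W\in\mathcal F$. List $\mathcal F$ as $C_0,C_1,\dots$, with each member appearing infinitely often. By fatness, there are $n_0<n_1<\cdots$ such that the $n_j$th column of $C_j$ has a subset $F_{n_j}$ of size $2^j$. For every other $n$, let $F_n\subseteq\omega$ be any set of size $2^n$. Every $f\in\prod_nF_n$ satisfies (2). Moreover $\sum_n1/|F_n|\leq4$, so the tails $\varepsilon_m=\sum_{n\geq m}1/|F_n|$ tend to $0$.

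Choose the values $f(n)\in F_n$ uniformly and independently. For $g\in\omega^\omega$, let $B(g,m)$ be the event that $f(n)=g(n)$ for some $n\geq m$. Its probability is at most $\varepsilon_m$. If (3) fails for a given sequence, then for every $m$ the event
$$\bigcup_{k<\omega}\ \bigcap_{i\geq k}B(g_i,m)$$
occurs. This is an increasing union of events of probability at most $\varepsilon_m$, so it too has probability at most $\varepsilon_m$. Thus (3) fails for the given sequence with probability $0$. Since $\mathcal G$ is countable, almost every $f$ works. ∎

Fix a stick sequence $\langle S_\xi:\xi<\omega_1\rangle$, and put
$$\mathcal S_\alpha=\{S_\xi:\xi<\alpha\text{ and }S_\xi\subseteq\alpha\}.$$
These families are countable and increase with $\alpha$, and each $S_\xi$ eventually belongs to them.

We choose pairwise almost disjoint functions $f_\alpha$, $\alpha<\omega_1$, by recursion, writing $U_S=\bigcup_{\gamma\in S}f_\gamma$. To obtain $f_\alpha$, apply Lemma 2.2 with $\mathcal F=\{U_S:S\in\mathcal S_\alpha\}$. Let $\mathcal G$ consist of the constant sequences with value $f_\gamma$, for $\gamma<\alpha$, and one injective listing of $\{f_\gamma:\gamma\in S\}$ for each $S\in\mathcal S_\alpha$. For the constant sequences, (3) says that $f_\alpha$ is almost disjoint from its predecessors, so the recursion continues. Let $\mathcal A=\{f_\alpha:\alpha<\omega_1\}$.

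*No uncountable subfamily is anti-Luzin.* Given uncountable $X,Y\subseteq\omega_1$, choose $S_\xi\subseteq X$ and then $\alpha\in Y$ with $S_\xi\in\mathcal S_\alpha$. By (2), the subset $U_{S_\xi}\cap f_\alpha$ of $U_X\cap U_Y$ is infinite. So $\mathcal A$ and all its uncountable subfamilies are near-Luzin.

*No uncountable subfamily is Luzin.* Let $X\subseteq\omega_1$ be uncountable, and consider any listing of $\{f_\alpha:\alpha\in X\}$ in type $\omega_1$. Choose $S_\xi\subseteq X$. For all but countably many $\alpha\in X$, we have $S_\xi\in\mathcal S_\alpha$ and $f_\alpha$ is listed after every $f_\gamma$ with $\gamma\in S_\xi$. Fix such an $\alpha$. By (3) there is an $m$ such that infinitely many of these earlier $f_\gamma$ meet $f_\alpha$ only within the finite set $f_\alpha{\restriction}m$. So the listing violates Definition 0.1, and Theorem 0.4 is proved. ∎

## 3. A stronger form of Theorem 0.4

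**Definition 3.1** ([RS]). Call $\mathcal A$ *strongly near-Luzin* if the unions of any finitely many uncountable subfamilies of $\mathcal A$ have infinite intersection.

**Theorem 3.2** ([RS]). *If the stick principle holds, then some strongly near-Luzin family has no uncountable Luzin subfamily.*

*Proof.* As in [RS], we restrict a set $C\subseteq W$ to the columns in which a function $f$ meets it:
$$C[f]=\{(n,i)\in C:(n,f(n))\in C\}.$$
In the proof of Lemma 2.2, the $n_j$th column of $C_j[f]$ includes $F_{n_j}$. So the function chosen there also satisfies:

**(4)** $C[f]$ is fat for every $C\in\mathcal F$.

Repeat the recursion of Section 2 with the same $\mathcal G$ and a larger $\mathcal F$. At stage $\alpha$, close $\{W\}$ under the operations $C\mapsto C\cap U_S$, for $S\in\mathcal S_\alpha$, and $C\mapsto C[f_\gamma]$, for $\gamma<\alpha$. Use the family $\mathcal F_\alpha$ of fat sets in this closure. These families are countable and increase with $\alpha$. As before, the resulting $\mathcal A$ is almost disjoint and has no uncountable Luzin subfamily.

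Let $\mathcal F^*=\bigcup_{\alpha<\omega_1}\mathcal F_\alpha$. We claim that for $C\in\mathcal F^*$ and uncountable $X\subseteq\omega_1$, the set $C\cap U_X$ includes a member of $\mathcal F^*$. Starting from $W$ and applying the claim finitely many times then shows that $\mathcal A$ is strongly near-Luzin.

Say $C\in\mathcal F_\alpha$. Choose $S_\xi\subseteq X\setminus\alpha$ and ordinals $\gamma_0<\gamma_1<\cdots$ in $S_\xi$. Put $D_0=C$ and $D_{j+1}=D_j[f_{\gamma_j}]$. By (4) and induction, $D_j\in\mathcal F_{\gamma_j}$ for every $j$. Thus, for each $k$, the $n$th column of $D_k$ is nonempty for infinitely many $n$. For such $n$, the points $(n,f_{\gamma_j}(n))$, $j<k$, all lie in $C\cap U_{S_\xi}$, and they are distinct when $n$ is large. Hence $C\cap U_{S_\xi}$ is fat, and it belongs to $\mathcal F_\beta$ whenever $\beta\geq\alpha$ and $S_\xi\in\mathcal S_\beta$. This proves the claim. ∎
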